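\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\let\al=\alpha
\let\ga=\gamma
\let\na=\nabla
\let\pa=\partial
\let\la=\lambda
\let\om=\omega
\let\les=\lesssim
\def\R{\mathbf R}
\def\T{\mathbf T}
\def\PP{\mathbb P}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cQ{\mathcal Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\hn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of global well-posedness for MHD]
{A short proof of global well-posedness for the MHD equations in a homogeneous magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

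\begin{abstract}
Wei and Zhang proved that the MHD equations with possibly different viscosity and resistivity have global solutions near a homogeneous magnetic field, under a smallness condition in weighted H\"older spaces that is uniform in the dissipation. We give a short self-contained proof of their theorem, with the same hypotheses and all of its bounds. We apply a Laplacian to the equations, which removes the pressure, and integrate the heat extension of the result along a single curve.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the incompressible magnetohydrodynamic (MHD) system in $\R^d$, $d\ge2$,
\begin{equation}\label{MHD}
\left\{\begin{array}{l}
\pa_tv-\nu\Delta v+v\cdot\na v+\na p=b\cdot\na b,\\
\pa_tb-\mu\Delta b+v\cdot\na b=b\cdot\na v,\\
\dv v=\dv b=0,
\end{array}\right.
\end{equation}
with viscosity $\nu>0$ and resistivity $\mu>0$, near the state $v=0$, $b=B_0$, where $B_0\ne0$ is constant. See \cite{ST} for the basic theory. The question is whether small perturbations exist globally, with a threshold that does not shrink as $\nu,\mu\to0$.

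Put $\mu_1=\frac{\nu+\mu}2$ and $\mu_2=\frac{\nu-\mu}2$. The Els\"asser fluctuations $z_\pm=v\pm(b-B_0)$ satisfy
\begin{equation}\label{Els}
\pa_tz_\pm\mp B_0\cdot\na z_\pm+z_\mp\cdot\na z_\pm+\na p=\mu_1\Delta z_\pm+\mu_2\Delta z_\mp,\qquad \dv z_\pm=0.
\end{equation}
The two fields travel in opposite directions and every nonlinear term contains both, so localized waves interact only while they cross. Bardos, Sulem and Sulem \cite{BSS} used this to solve the ideal equations globally. He, Xu and Yu \cite{HXY} and Cai and Lei \cite{CL} treated $\nu=\mu\ge0$ by energy methods.

When $\nu\ne\mu$, the term $\mu_2\Delta z_\mp$ makes each wave leave a wake that travels with the other one. Wei and Zhang \cite{WZ1} overcame this difficulty and proved uniform global well-posedness in weighted H\"older spaces when $|\mu_2|/\mu_1$ is small. They later found a much shorter argument, based on a comparison principle \cite{WZ2}, but it is for $\nu=\mu$ and Sobolev data. Jiang, Ren and Zhou \cite{JRZ} allow all $\nu,\mu>0$ in Sobolev spaces, with a smallness constant that depends on $\nu$ and $\mu$. We know of no other proof of the theorem of \cite{WZ1}.

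Our purpose is to give a simpler proof of that theorem, which is Theorem 4.3 in the arXiv version of \cite{WZ1} and Theorem \ref{thm} below. (Their separate theorem on the ideal equations in a slab is neither used nor reproved.) The original proof passes to Lagrangian coordinates. It develops weighted H\"older estimates for the flow map, for parabolic equations with variable coefficients, for the pressure, and for Riesz transforms and their commutators, as well as a weighted elliptic Schauder estimate. We replace all of these by three observations.

\begin{itemize}
\item If $\PP$ is the Leray projection, then $\Delta\PP=\Delta-\na\dv$ is a differential operator. H\"older norms of $g$ can be read off from $\Delta e^{\ell^2\Delta}g$, so the a priori estimate needs only Gaussian kernels.

\item On the heat extension $e^{\ell^2\Delta}g$, diffusion is transport in the variable $\ell^2$. We therefore integrate along one curve $(X(s),\ell(s))$. The curve is never differentiated with respect to its endpoint, and $\ell^2+\mu_1s$ is constant on it, which fixes the scale of the weights.

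\item The gradient of the main wave and the stream function of the wake can be measured in the same norm. Every source term is then controlled by one of two time integrals, one expressing the crossing of the waves and the other parabolic damping.
\end{itemize}

The splitting into wave and wake, the stream function, the weights and the norms come from \cite{WZ1}, but no lemma of that paper is used. Freezing a drift along one integral curve is a known device in Schauder theory, see Krylov and Priola \cite{KP}. Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM} combine it with heat kernel descriptions of function spaces, and Honor\'e \cite{Ho} uses it for vanishing viscosity. The description of H\"older spaces by the heat extension is classical \cite{Ta}, and the subtraction of constants in Lemma \ref{lem:heat} is in the spirit of \cite{CET}.

\section{The weighted H\"older spaces and the heat operator}

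Fix $0<\al<1$ and $0<\delta<\frac12$, and set
\[
\eta=\min(\al,\delta),\qquad \ga=\mu_1,\qquad\kappa=\mu_2/\mu_1 .
\]
We write $x'=(x_1,x_2)$ and assume $B_0'=(1,0)$. The other components of $B_0$ are arbitrary. Constants in $\les$ and $\sim$ depend only on $d,\al,\delta$. To a time $t\ge0$ and a length $\ell>0$ we attach
\begin{equation}\label{scales}
\begin{gathered}
r=\sqrt{\ga t},\qquad R=\sqrt{1+r^2},\qquad \la=\sqrt{r^2+\ell^2},\qquad\rho=\sqrt{R^2+\ell^2},\\
\om=\ell^{\al-1}\la^{-1}\rho^{-\al}.
\end{gathered}
\end{equation}
Note that $r/\la\le R/\rho\le1$.

\subsection{Weighted H\"older spaces}

For any number $R\ge1$, let
\[
F_R(x)=(R+|x'|)^{-1-\delta},\qquad F^\pm_R(t,x)=F_R(x\pm tB_0),\qquad G_R(x)=(R+|x_2|)^{-\delta}.
\]
A \emph{weight} $h=h_R$ is one of $F_R^\pm,G_R$, or a product of two of them. We use the averages
\[
\cA_\ell g(x)=\int_{\R^d}e^{-|y|}\,|g(x+\ell y)|\,dy .
\]

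\begin{lemma}\label{lem:weight}
Let $R\ge1$, $\ell>0$ and $\rho^2=R^2+\ell^2$.
\begin{enumerate}
\item Every weight satisfies $h_R(x+Ry)\le(1+|y|)^3h_R(x)$.
\item $\cA_\ell h_R\les h_\rho$ for $h=F^\pm,\,G,\,F^\pm G,\,G^2$, and $\cA_\ell(F_R^+F_R^-)\les\rho F^+_\rho F^-_\rho$.
\item $\int_\R F_R(x+sB_0)\,ds\les G_R(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $R+|\xi|\le(1+|\zeta|)(R+|\xi+R\zeta|)$ and $2+2\delta<3$. Part (3) is a direct integration. For (2) we use
\[
\frac{\rho+|\xi|}{R+|\xi+\ell\zeta|}\le(1+|\zeta|)\Big(1+\frac{\ell}{R+|\xi+\ell\zeta|}\Big)
\le(1+|\zeta|)\min\Big(2\rho,\,1+\frac1{|\zeta+\xi/\ell|}\Big),
\]
with $\zeta=y'$ for a factor $F^\pm$ and $\zeta=y_2$ for a factor $G$. It gives $h_R(x+\ell y)\le(1+|y|)^3q(y)h_\rho(x)$, where $q$ is a translate of $q_1$, $q_2$, $q_1q_2$ or $q_2^2$, and
\[
q_1=(1+|y'|^{-1})^{1+\delta},\qquad q_2=(1+|y_2|^{-1})^{\delta}.
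\]
Since $2\delta<1$, these four functions have bounded integrals over unit cubes, which proves the first claim. For $F^+F^-$, use the bound $2\rho$ on a power $\frac12$ of each factor. Then $q$ is $2\rho$ times a product of two translates of $(1+|y'|^{-1})^{\frac12+\delta}$, and the Cauchy--Schwarz inequality on unit cubes gives the second claim.
\end{proof}

For a positive function $h$, set
\[
|g|_{0;h}=\sup\frac{|g|}h,\qquad [g]_{\al;h}=\sup_{x\ne y}\frac{|g(x)-g(y)|}{(h(x)+h(y))|x-y|^\al}.
\]
At time $t$ we work with the two norms
\[
\hn g_h=|g|_{0;h}+R^\al[g]_{\al;h},\qquad
\|g\|_h=\hn g_h+R^\al r^{1-\al}|\na g|_{0;h}+r\hn{\na g}_h .
\]
For $|x-y|>R$ the H\"older quotient is controlled by $|g|_{0;h}$. For $|x-y|\le R$, a weight is comparable to $h(x)$ on the whole segment from $x$ to $y$. Hence, for weights,
\begin{equation}\label{product}
\begin{gathered}
\hn{g_1g_2}_{h_1h_2}\les|g_1|_{0;h_1}\hn{g_2}_{h_2}+\hn{g_1}_{h_1}|g_2|_{0;h_2},\\
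\|g_1g_2\|_{h_1h_2}\les\|g_1\|_{h_1}\|g_2\|_{h_2},\qquad
\hn g_h\les|g|_{0;h}+R|\na g|_{0;h}.
\end{gathered}
\end{equation}

\subsection{Estimates for the heat operator}

Let $H(\sigma)=e^{\sigma\Delta}$. The symbol $D^m$ stands for a fixed homogeneous differential operator of order $m$ with constant, possibly matrix, coefficients. We have
\begin{equation}\label{kernel}
D^mH(\ell^2)g(x)=\ell^{-m}\int_{\R^d}K(y)g(x+\ell y)\,dy,
\end{equation}
where $K$ is a polynomial times a Gaussian and is orthogonal to all polynomials of degree less than $m$. In particular,
\begin{equation}\label{crude}
|D^mH(\ell^2)g|\les\ell^{-m}\cA_\ell g .
\end{equation}
For $h=F_R^\pm$ or $G_R$, Lemma \ref{lem:weight} and $g-H(\tau)g=-\int_0^\tau\dv H(\sigma)\na g\,d\sigma$ then give
\begin{equation}\label{simple}
|D^mH(\ell^2)g|\les\ell^{-m}|g|_{0;h}\,h_\rho,\qquad
|g-H(\tau)g|_{0;h}\les\sqrt\tau\,|\na g|_{0;h}.
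\end{equation}
Here $h_\rho\le h_R$, and $h_\rho\to0$ uniformly as $\ell\to\infty$.

\begin{lemma}\label{lem:heat}
Let $\ell\le R$, let $h,k$ be weights, and let $\dv a=0$. Then
\begin{align}
|D^mH(\ell^2)g|&\les\ell^{\al-m}\rho^{-\al}\hn g_h\,h\qquad(m\ge1),\label{h1}\\
|D^2H(\ell^2)g|&\les\om\|g\|_h\,h,\label{h2}\\
\big|D^2H(\ell^2)\big[(a-a(x))\cdot\na g\big]\big|(x)&\les\om\hn{\na a}_k\|g\|_h\,k(x)h(x).\label{h3}
\end{align}
\end{lemma}

\begin{proof}
Here $\rho\sim R$. Normalize the norms on the right to be $1$, and write $g^y=g(x+\ell y)-g(x)$. By Lemma \ref{lem:weight}(1), we may replace all weights in \eqref{kernel} by their values at $x$, at the cost of powers of $1+|y|$, which $K$ absorbs. We omit these factors. Then $|g^y|\les(\ell/R)^\al$, which gives \eqref{h1}.

Since $\om\sim\min(\ell^{\al-2},\ell^{\al-1}r^{-1})R^{-\al}$, each of \eqref{h2} and \eqref{h3} amounts to two bounds. For \eqref{h2}, apply \eqref{h1} to $g$ with $m=2$, and to $\na g$ with $m=1$. For the first bound in \eqref{h3}, write
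\[
(a-a(x))\cdot\na g=\dv\big[(a-a(x))\otimes(g-g(x))\big],
\]
and use \eqref{kernel} with $m=3$ and $|a^y||g^y|\les\ell^{1+\al}R^{-\al}$. For the second, note that up to a linear function of $y$,
\[
a^y\cdot\na g(x+\ell y)=a^y\cdot(\na g)^y+\big(a^y-\ell y\cdot\na a(x)\big)\cdot\na g(x).
\]
Both terms are $\les\ell^{1+\al}R^{-\al}r^{-1}$, because $r\hn{\na g}_h\le1$. Now use \eqref{kernel} with $m=2$.
\end{proof}

The next lemma is a converse to \eqref{h2}.

\begin{lemma}\label{lem:converse}
Let $t>0$ and $h=F_R^\pm$ or $G_R$. If $g$ is continuous, $|g|_{0;h}<\infty$, and
\[
|\Delta H(\ell^2)g|\le\om\,(R/\rho)^\eta\,h\qquad\text{for all }\ell>0,
\]
then $\|g\|_h\les1$.
\end{lemma}

\begin{proof}
Since $H(\sigma)g\to0$ as $\sigma\to\infty$, we have $g=\int_0^\infty g_\ell\frac{d\ell}\ell$, where $g_\ell=-4\ell^2H(\ell^2)\Delta H(\ell^2)g$. By \eqref{simple}, $|\na^jg_\ell|\les\ell^{-j}m(\ell)h$ for $j\le2$, with
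\[
m(\ell)=\ell^2\om\,(R/\rho)^\eta\le\min\Big\{\Big(\frac\ell R\Big)^\al,\ \frac\ell r\Big(\frac\ell R\Big)^\al,\ \Big(\frac R\ell\Big)^\eta\Big\}.
\]
The first and third bounds give $|g|\les h$. The first two give $|\na g|\les R^{-\al}r^{\al-1}h\le r^{-1}h$. If $e=|x-y|\le R$ and $j\in\{0,1\}$, then $\ell^{-j}m(\ell)\le r^{-j}(\ell/R)^\al$, and so
\[
|\na^jg(x)-\na^jg(y)|\les r^{-j}h(x)\int_0^\infty\min\Big(1,\frac e\ell\Big)\Big(\frac\ell R\Big)^\al\frac{d\ell}\ell\les r^{-j}\Big(\frac eR\Big)^\al h(x).
\]
For $e>R$ the pointwise bounds suffice.
\end{proof}

\section{Global well-posedness for the viscous MHD equations}

\subsection{Formulation}

The pressure is the one specified in \cite{WZ1}, namely
\[
\na p=\na\pa_i\pa_j(-\Delta)^{-1}(z_-^iz_+^j).
\]
This makes sense for bounded $z_\pm$, since the kernel is the sum of a compactly supported distribution and an integrable function. The same kernel defines $\PP\dv$ on bounded tensors, and $z_\mp\cdot\na z_\pm+\na p=\PP\dv(z_\mp\otimes z_\pm)$. Our convention is $\dv(a\otimes u)=\pa_i(a^iu)$.

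Following \cite{WZ1}, we split $z_\pm=u_\pm+w_\pm$ into a main wave and a wake (called $z_\pm^{(1)}$ and $z_\pm^{(2)}$ there). They are the divergence-free solutions of
\begin{align}
(\pa_t\mp B_0\cdot\na-\ga\Delta)u_\pm+\PP\dv(z_\mp\otimes u_\pm)&=0,&u_\pm(0)&=z_\pm(0),\label{eq:u}\\
(\pa_t\mp B_0\cdot\na-\ga\Delta)w_\pm+\PP\dv(z_\mp\otimes w_\pm)&=\kappa\ga\Delta z_\mp,&w_\pm(0)&=0.\label{eq:w}
\end{align}
With $(\curl w)^{jk}=\pa_kw^j-\pa_jw^k$, the stream function of the wake is
\begin{equation}\label{psi}
\psi_\pm=\Delta^{-1}\curl w_\pm=-\int_0^\infty H(\sigma)\curl w_\pm\,d\sigma .
\end{equation}
It satisfies $\Delta\psi_\pm=\curl w_\pm$ and $w_\pm^j=\pa_k\psi_\pm^{jk}$. The convergence of the integral is checked in \eqref{psibound}.

\subsection{Main result}

The weights and norms of \cite{WZ1} are
\begin{gather*}
f_\pm(t,x)=\big(H(1+2\ga t)|x'|^{-1-\delta}\big)(x\pm tB_0),\qquad f_1(t)=H(1+2\ga t)|x_2|^{-\delta},\\
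|g|_{1,\al;h,\Lambda}=|g|_{0;h}+[g]_{\al;h}+\max(\Lambda,\Lambda^{1-\al})\big(|\na g|_{0;h}+\Lambda^\al[\na g]_{\al;h}\big),\\
M_\pm(T)=\sup_{0\le t\le T}\Big(|u_\pm|_{1,\al;f_\pm,R}+|\curl u_\pm|_{1,\al;f_\pm,r}+\ga^{-1}|\psi_\pm|_{1,\al;f_1,r}\Big).
\end{gather*}

\begin{theorem}[Wei--Zhang]\label{thm}
There are $\epsilon_0,C>0$, depending only on $d,\al,\delta$, with the following property. Let $\nu,\mu>0$, and let $z_\pm(0)$ be divergence free with
\[
M_\pm(0)+|\mu_2|/\mu_1\le\epsilon\le\epsilon_0 .
\]
Then \eqref{Els}, with the pressure above, has a unique solution $(z_+,z_-)\in L^\infty((0,\infty)\times\R^d)$, and
\[
M_\pm(t)\le C\epsilon\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The hypothesis is printed in \cite{WZ1} with $\mu_2/\mu_1$, where the absolute value is understood.

\begin{remark}
The data need to decay only in $x'$. By uniqueness, periodicity in the other variables is preserved. This covers $\R^k\times\T^{d-k}$ for $2\le k\le d$. Indeed, if $B_0$ is not in the span of the periods, then a rotation and a rescaling of time and amplitude give $B_0'=(1,0)$.

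As in \cite{WZ1}, it also covers the slab $\R^{d-1}\times[0,1]$, $d\ge3$, with $B_0$ tangential and the Navier conditions $z^d_\pm=\pa_dz_\pm^i=0$ for $i<d$. Reflect the tangential components evenly and the normal one oddly. The components of $\na z_\pm(0)$ that become odd vanish on the boundary, so the extended data have comparable norms. The solution inherits the symmetries, and hence the boundary conditions.
\end{remark}

We shall bound the single quantity
\[
\cN(t)=\sum_\pm\Big(|u_\pm|_{0;F_R^\pm}+R\|\na u_\pm\|_{F_R^\pm}+\ga^{-1}\|\psi_\pm\|_{G_R}\Big).
\]
The function $H(1)|x'|^{-1-\delta}$ is positive, continuous, and asymptotic to $|x'|^{-1-\delta}$ as $|x'|\to\infty$. By scaling, $f_\pm\sim F_R^\pm$. In the same way $f_1\sim G_R$. Since $\max(r,r^{1-\al})\le R^\al r^{1-\al}$, we have $|g|_{1,\al;h,r}\le\|g\|_h$. Together with \eqref{product}, this gives
\begin{equation}\label{MN}
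M_\pm(T)\les\sup_{0\le t\le T}\cN(t),\qquad \cN(0)\les M_+(0)+M_-(0).
\end{equation}

\subsection{Weighted estimates along a characteristic}\label{sec:char}

Let $\cE^k$ be the space of $C^k$ functions with $|\na^jg|_{0;F_1}<\infty$ for $j\le k$. We call a solution \emph{regular} if $z_\pm$ and $u_\pm$ are continuous in time with values in every $\cE^k$. In this subsection we consider a regular solution on $[0,T]$ with
\[
N:=\sup_{0\le t\le T}\cN(t)\le1 .
\]
By the definition of $\cN$, at every positive time,
\begin{equation}\label{known}
\begin{gathered}
|u_\pm|_{0;F_R^\pm}\le N,\qquad\|\na u_\pm\|_{F_R^\pm}\le\frac NR,\qquad\|\psi_\pm\|_{G_R}\le\ga N,\\
\hn{w_\pm}_{G_R}\les\frac{\ga N}r,\qquad|w_\pm|_{0;G_R}\les\frac{\ga N}r\Big(\frac rR\Big)^\al .
\end{gathered}
\end{equation}
We estimate $u_+$ and $\psi_+$, the other sign being symmetric. We write $a=u_-$.

Fix $t\in(0,T]$, $x\in\R^d$ and $\ell_0>0$. For $0\le s\le t$ put
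\[
\ell(s)^2=\ell_0^2+\ga(t-s),
\]
and form the quantities \eqref{scales} from the time $s$ and the length $\ell(s)$. \emph{Then $\la$ and $\rho$ do not depend on $s$.} Call $s$ \emph{fine} if $\ell(s)\le R(s)$, and \emph{coarse} otherwise. The fine times form an interval ending at $t$, which may be empty. Define a curve by
\[
X(t)=x,\qquad\dot X(s)=c(s)-B_0,\qquad
c(s)=\begin{cases}a(s,X(s))&\text{if $s$ is fine},\\0&\text{if $s$ is coarse}.\end{cases}
\]
The operator $L=\pa_s+(c(s)-B_0)\cdot\na-\ga\Delta$ has coefficients that are constant in space. The chain rule gives the identity on which the proof rests:
\begin{equation}\label{key}
[H(\ell_0^2)g(t)](x)=[H(\la^2)g(0)](X(0))+\int_0^t[H(\ell(s)^2)Lg(s)](X(s))\,ds .
\end{equation}
The integrand will be bounded in terms of $F_\rho^-$ and of the damping rate
\[
\cD(s)=\ga\,\ell^{-2}(\la/r)^{2-\eta}.
\]

\begin{lemma}\label{lem:time}
For $0\le s\le t$ we have $F_\rho^+(s,X(s))\sim F_\rho^+(t,x)$ and $G_\rho(X(s))\sim G_\rho(x)$. Moreover,
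\begin{equation}\label{time}
\int_0^t\om(s)F_\rho^-(s,X(s))\,ds\les\om(t)G_\rho(x),\qquad
\int_0^t\om(s)\cD(s)\,ds\les\om(t)\Big(\frac{R(t)}\rho\Big)^\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y(s)=X_1(s)-s$. By \eqref{known}, $|c|\le(1+|Y|)^{-1-\delta}\le1$, so $\dot Y=c_1-2\le-1$. Using $Y$ as the variable of integration, we get $\int_0^t|c|\,ds\le2/\delta$. Thus $X(s)$ stays within $2/\delta$ of $x+(t-s)B_0$. Lemma \ref{lem:weight}(1) gives the two comparisons, and also $F_\rho^-(s,X(s))\sim F_\rho(x+(t-2s)B_0)$. Since $\om(s)\le\om(t)$, the first integral is bounded by Lemma \ref{lem:weight}(3).

For the second integral, note that $\ga\,ds=2r\,dr=-2\ell\,d\ell$. Where $r\le\ell$ we have $\ell\sim\la$, and the contribution is
\[
\les\om(t)\la^{-\eta}\int_0^{r(t)}r^{\eta-1}\,dr\sim\om(t)\big(r(t)/\la\big)^\eta .
\]
Where $r>\ell$ we have $r\sim\la$, and the contribution is
\[
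\les\la^{-1}\rho^{-\al}\int_{\ell_0}^\infty\ell^{\al-2}\,d\ell\sim\om(t).
\]
This second region is empty unless $r(t)\sim\la$. Finally, $r(t)/\la\le R(t)/\rho$.
\end{proof}

In the next lemma $\cH[S]=|H(\ell(s)^2)S|(X(s))$, and all weights are evaluated at $(s,X(s))$.

\begin{lemma}\label{lem:source}
For $0<s\le t$,
\begin{align}
\cH[L\Delta\na u_+]&\les N^2\om\,\rho^{-1}F_\rho^+\,(F_\rho^-+\cD),\label{s1}\\
\cH[L\Delta\psi_+]&\les(N+|\kappa|)N\,\ga\,\om\,\big(G_\rho\,(F_\rho^-+\cD)+\rho^{-1}F_\rho^-\big).\label{s2}
\end{align}
If $s$ is coarse, then also
\begin{equation}\label{s3}
\cH[L\Delta u_+]\les N^2\om\,F_\rho^+\,(F_\rho^-+\cD).
\end{equation}
\end{lemma}

\begin{proof}
Equations \eqref{eq:u} and \eqref{eq:w} read
\[
Lu_+=-\PP\dv((z_--c)\otimes u_+),\qquad Lw_+=-\PP\dv((z_--c)\otimes w_+)+\kappa\ga\Delta z_- .
\]
Apply $\Delta\na$ to the first and $\curl$ to the second. Recall that $z_-=a+w_-$, that $\Delta\PP$ is a differential operator, and that $\curl\PP=\curl$. Since $\dv a=0$,
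\[
(a-c)\cdot\na w_+^j=\pa_k\big((a-c)\cdot\na\psi_+^{jk}\big)-\pa_i\big(\pa_ka^i\,\psi_+^{jk}\big).
\]
Suppressing indices, we obtain
\begin{align}
L\Delta\na u_+&=D^2\big[(a-c)\cdot\na(\na u_+)\big]+D^2[\na a\,\na u_+]+D^3[w_-\na u_+],\label{L1}\\
L\Delta\psi_+&=D^2\big[(a-c)\cdot\na\psi_+\big]+D^2[\na a\,\psi_+]+D^2[w_-w_+]\label{L2}\\
&\qquad+\kappa\ga D^3w_-+\kappa\ga D^3a.\notag
\end{align}

\smallskip\noindent\emph{Fine times.} Here $\ell\le\la\le\rho\sim R$, so weights with index $R$ and index $\rho$ are comparable, and $c=a(X(s))$. The first two terms of \eqref{L1} and of \eqref{L2} have the same form. Take $(g,h)=(\na u_+,F_R^+)$ or $(\psi_+,G_R)$. By \eqref{h3}, \eqref{h2} and \eqref{product},
\[
\cH\big[D^2[(a-c)\cdot\na g]\big]+\cH\big[D^2[\na a\,g]\big]\les N\om F_\rho^-\,\|g\|_h\,h,
\]
and $\|g\|_hh$ is $\les N\rho^{-1}F_\rho^+$ or $\les\ga NG_\rho$, respectively. By \eqref{h2},
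\[
\cH[D^3a]\les N\om\rho^{-1}F_\rho^- .
\]
For the three remaining terms we use \eqref{h1}, \eqref{product}, \eqref{known} and $G_\rho\le1$:
\begin{align*}
\cH\big[D^3[w_-\na u_+]\big]&\les\ell^{\al-3}\rho^{-\al}\,\frac{\ga N}r\,\frac N\rho F_\rho^+\le N^2\om\cD\,\rho^{-1}F_\rho^+,\\
\cH[D^3w_-]&\les\ell^{\al-3}\rho^{-\al}\,\frac{\ga N}r\,G_\rho\le N\om\cD\,G_\rho,\\
\cH\big[D^2[w_-w_+]\big]&\les\ell^{\al-2}\rho^{-\al}\,\frac{\ga^2N^2}{r^2}\Big(\frac rR\Big)^\al G_\rho\les N^2\ga\,\om\cD\,G_\rho .
\end{align*}
The first two lines use $\ell^{\al-3}\rho^{-\al}=\om\la\ell^{-2}$ and $\la/r\ge1$. The last uses $\ell^{\al-2}\rho^{-\al}\le\om\la^2\ell^{-2}$ and $r/R\les r/\la$.

\smallskip\noindent\emph{Coarse times.} Here $c=0$ and $\ell\sim\la\sim\rho$. Therefore
\[
\om\sim\rho^{-2},\qquad\cD\sim\ga\rho^{-\eta}r^{\eta-2}\ge\frac\ga{\rho r},\qquad
\cH[D^mS]\les\om\rho^{2-m}\cA_\ell S,
\]
the last by \eqref{crude}. We have $L\Delta u_+=D^3[z_-u_+]$ and $L\Delta\na u_+=D^4[z_-u_+]$. By \eqref{known} and Lemma \ref{lem:weight}(2),
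\[
\cA_\ell(z_-u_+)\les N^2\Big(\rho F_\rho^-+\frac\ga r\Big)F_\rho^+\les N^2\rho\,(F_\rho^-+\cD)F_\rho^+ .
\]
This proves \eqref{s1} and \eqref{s3}. The first term of \eqref{L2} is now $D^3[a\psi_+]$, and \eqref{s2} follows from
\begin{gather*}
\cA_\ell(a\psi_+)+\cA_\ell(\na a\,\psi_+)\les N^2\ga F_\rho^-G_\rho,\qquad\cA_\ell a\les NF_\rho^-,\\
\cA_\ell(w_-w_+)\les N^2\ga^2r^{\eta-2}G_\rho^2\les N^2\ga\,\cD G_\rho,\qquad
\cA_\ell w_-\les\frac{\ga N}rG_\rho\les N\rho\,\cD G_\rho .
\end{gather*}
For $w_-w_+$ we used $(r/R)^{2\al}\le r^\eta$ and $G_\rho\le\rho^{-\eta}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

In Steps 1 and 2 we keep the setting of Section \ref{sec:char} and prove that
\begin{equation}\label{apriori}
N\le C_*Q,\qquad Q:=\cN(0)+(N+|\kappa|)N,
\end{equation}
with $C_*=C_*(d,\al,\delta)\ge1$. From now on $r,R,\om$ and the weights refer to the endpoint $(t,x,\ell_0)$.

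\medskip\noindent{\bf Step 1.} Estimate for $\na u_+$ and $\psi_+$.

Use \eqref{key} with $g=\Delta\na u_+$ and with $g=\Delta\psi_+$. The initial term vanishes for $\psi_+$. For $u_+$ we work at time $0$ and length $\la$, and apply \eqref{h1} if $\la\le1$ and \eqref{simple} with $m=3$ if $\la>1$. In both cases
\[
|\Delta H(\la^2)\na z_+(0)|(X(0))\les\cN(0)\,\la^{\al-2}\rho^{-\al-1}F_\rho(X(0))\les\cN(0)\,\om\rho^{-1}F_\rho^+ .
\]
The integral terms are bounded by Lemmas \ref{lem:source} and \ref{lem:time}. Since $G_\rho$ and $\rho^{-1}$ are both at most $(R/\rho)^\eta$, we get
\[
|\Delta H(\ell_0^2)\na u_+|\les Q\,\om\rho^{-1}F_\rho^+,\qquad
|\Delta H(\ell_0^2)\psi_+|\les Q\,\ga\,\om\,(R/\rho)^\eta G_\rho .
\]
These bounds hold for all $x$ and $\ell_0$. As $R/\rho\le(R/\rho)^\eta$, Lemma \ref{lem:converse} gives
\begin{equation}\label{step1}
R\|\na u_+\|_{F_R^+}+\ga^{-1}\|\psi_+\|_{G_R}\les Q .
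\end{equation}

\medskip\noindent{\bf Step 2.} Estimate for $u_+$.

Let $u^0=[H(r^2)z_+(0)](\cdot+tB_0)$ be the free wave. If $\ell_0>R$, all times are coarse and $X(0)=x+tB_0$. Then \eqref{key} with $g=\Delta u_+$, together with \eqref{s3} and Lemma \ref{lem:time}, gives
\[
|\Delta H(\ell_0^2)(u_+-u^0)|\les N^2\ell_0^{-2}(R/\ell_0)^\eta F_R^+ .
\]
Integrating with respect to $\ell_0^2$ over $(R^2,\infty)$, we find $|H(R^2)(u_+-u^0)|\les N^2F_R^+$. By \eqref{simple} and \eqref{step1}, we also have
\[
|H(R^2)u^0|\les\cN(0)F_R^+,\qquad|u_+-H(R^2)u_+|\les QF_R^+ .
\]
Hence $|u_+|_{0;F_R^+}\les Q$, and \eqref{apriori} follows.

\medskip\noindent{\bf Step 3.} Smooth data.

Suppose that $z_\pm(0)$ is nonzero and lies in every $\cE^k$, and that
\begin{equation}\label{small}
4C_*|\kappa|\le1,\qquad16C_*^2\,\cN(0)\le1 .
\end{equation}
Proposition \ref{prop:local} gives a regular solution on a maximal interval $[0,T^*)$. The function $\cN$ is finite and continuous there. Indeed, \eqref{psibound} applies to all derivatives and time increments of $w_\pm$, and $F_R^\pm/F_1$, $G_R/G_1$ and their reciprocals are continuous in time with values in $L^\infty$.

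If $N\le4C_*\cN(0)$ on some $[0,T]$, then $N\le1$, and \eqref{apriori} and \eqref{small} give $N\le C_*\cN(0)+N/2$. By continuity,
\begin{equation}\label{global}
\cN(t)\le2C_*\cN(0)\qquad\text{for }0\le t<T^* .
\end{equation}
By \eqref{known}, $|u_\pm|\le1$ and $|w_\pm|\les\ga r^{\al-1}$. Thus the solution is bounded on $[t_0,T^*)$ for each $t_0>0$, and $T^*=\infty$.

\medskip\noindent{\bf Step 4.} General data.

Let $z^n_\pm(0)=H(1/n)z_\pm(0)$. By \eqref{simple}, these data lie in every $\cE^k$ and converge to $z_\pm(0)$ in $\cE^0$. Since $H(\sigma)F_1\les F_1$, they satisfy $\cN^n(0)\les\cN(0)$, and $\cN(0)\les\epsilon$ by \eqref{MN}. So \eqref{small} holds if $\epsilon_0$ is small, and Step 3 gives global solutions with $\cN^n(t)\les\epsilon$.

These solutions are bounded in $L^\infty((0,\infty)\times\R^d)$ uniformly in $n$. On an initial interval this follows from Proposition \ref{prop:local}(1), and afterwards from \eqref{known}. By Proposition \ref{prop:local}(2), $z^n_\pm$ and $u^n_\pm$ converge in $\cE^0$, locally uniformly in time, to a bounded solution with data $z_\pm(0)$. By \eqref{psibound}, $\psi_\pm^n\to\psi_\pm$ uniformly at each time. The Arzel\`a--Ascoli theorem then gives $\cN(t)\les\epsilon$ for the limit, and \eqref{MN} gives $M_\pm(t)\le C\epsilon$. Uniqueness is part of Proposition \ref{prop:local}(2). \qed

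\section{Appendix}

We record the local theory for fixed $\nu,\mu>0$. It is the usual contraction argument for bounded mild solutions, as in \cite{GIM}. Its constants do not enter the bound of Theorem \ref{thm}.

\subsection{Two kernel bounds}

The identity
\[
H(\tau)\PP\dv=-\int_\tau^\infty H(\sigma)\,\Delta\PP\dv\,d\sigma
\]
holds on bounded tensors, because both sides are convolutions with integrable kernels having the same Fourier transform. Since $\Delta\PP\dv$ is of the form $D^3$, \eqref{crude} and Lemma \ref{lem:weight} give, for $h=1$ and $h=F_1$,
\begin{equation}\label{oseen}
|H(\tau)g|_{0;h}\les|g|_{0;h},\qquad|H(\tau)\PP\dv W|_{0;h}\les\tau^{-1/2}|W|_{0;h}.
\end{equation}
Similarly, by \eqref{simple} the integral in \eqref{psi} converges for $w\in\cE^0$, and
\begin{equation}\label{psibound}
|\Delta^{-1}\curl w|\les|w|_{0;F_1}\int_0^\infty(1+\ell+|x'|)^{-1-\delta}\,d\ell\les|w|_{0;F_1}G_1 .
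\end{equation}

\subsection{Local well-posedness}

Let $U=(v,b-B_0,u_+,u_-)$ and $\Gamma=\operatorname{diag}(\nu,\mu,\ga,\ga)$. For divergence-free $g$ we have $B_0\cdot\na g=\PP\dv(B_0\otimes g)$. So \eqref{Els} and \eqref{eq:u} take the form $\pa_tU-\Gamma\Delta U=\PP\dv\cQ(U)$, where $\cQ$ is a quadratic polynomial map with $\cQ(0)=0$. Then $w_\pm=z_\pm-u_\pm$ solves \eqref{eq:w}. For bounded $U$ with divergence-free data, the system is equivalent to
\begin{equation}\label{mild}
U(t)=e^{t\Gamma\Delta}U(0)+\int_0^te^{(t-s)\Gamma\Delta}\PP\dv\cQ(U(s))\,ds .
\end{equation}
To see this, apply $H(\tau)$, use uniqueness of bounded solutions of the heat equation, and let $\tau\to0$ using \eqref{oseen}. The first two components of \eqref{mild} form a closed system.

\begin{proposition}\label{prop:local}
Fix $\nu,\mu>0$ and $B_0$.
\begin{enumerate}
\item For bounded data, \eqref{mild} has a bounded solution on an interval $[0,t_0]$. Both $t_0$ and the bound depend on the data only through an upper bound for $\|U(0)\|_\infty$.
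\item Let $U,\widetilde U$ be solutions on $[0,T]$, bounded by $\Lambda$. Then
\[
\sup_{0\le t\le T}|U(t)-\widetilde U(t)|_{0;h}\le C(\Lambda,T)\,|U(0)-\widetilde U(0)|_{0;h}
\]
for $h=1$, and also for $h=F_1$ if both solutions are regular. The same is true of the first two components alone. In particular, bounded solutions of \eqref{Els} are unique.
\item If $U(0)$ lies in every $\cE^k$, the solution is regular on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $U$ is unbounded on $[0,T^*)\times\R^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
The spaces $L^\infty$ and $\cE^k$ are algebras, and the operators in \eqref{oseen} commute with derivatives. Hence the right side of \eqref{mild} is a contraction on a ball of functions with values in any one of these spaces, for a time depending only on the size of the data in that space. This gives (1).

We use the following form of Gronwall's lemma: a bounded function $y\ge0$ with $y(t)\le y_0+C\int_0^t(t-s)^{-1/2}y(s)\,ds$ on $[0,T]$ satisfies $y\le C'y_0$, where $C'$ depends only on $C$ and $T$. Applied to $y=|U-\widetilde U|_{0;h}$, it gives (2).

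For (3), the Leibniz rule gives
\[
\|\cQ(U)\|_{\cE^k}\le C_k\big((1+\|U\|_\infty)\|U\|_{\cE^k}+\|U\|_{\cE^{k-1}}^2\big),
\]
where the last term is absent if $k=0$. By Gronwall's lemma and induction on $k$, every $\cE^k$ norm stays bounded on a finite interval on which $\|U\|_\infty$ does. So the solution continues in every $\cE^k$ as long as it is bounded. Finally, \eqref{mild}, \eqref{oseen} and \eqref{simple} give $\|U(t+\tau)-U(t)\|_{\cE^k}=O(\sqrt\tau)$ when $U$ is bounded in $\cE^{k+1}$. This proves continuity in time.
\end{proof}

\end{document}
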